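\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Many curves with good reduction]{Many curves over $\Q$ with good
  reduction outside a fixed set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study how the finite sets in the Shafarevich conjecture grow with
  the genus. For any prime $\ell$, we construct $\exp(\kappa\sqrt g)$
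  geometrically distinct curves over $\Q$ of genus at most $g$ with
  good reduction outside $\ell$, where $\kappa>0$ depends only on
  $\ell$. The same construction gives $\exp(\kappa\sqrt n)$ Belyi maps
  of degree at most $n$ defined over $\Q$. Next, in every large genus
  $g$, we construct $\exp(g^{1/3-o(1)})$ curves with good reduction
  outside $\{2,3\}$. Over any finite field and over $\Q_p$, towers with
  a totally split point lead to exponentially many Belyi maps. Whether
  the growth is exponential over $\Q$ is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1983, Faltings \cite{Faltings} proved a conjecture of Shafarevich:
given $g\geq 2$ and a finite set $S$ of primes, only finitely many
curves of genus $g$ over $\Q$ have good reduction outside $S$. Let
$\Sh_S(g)$ be the number of these curves up to isomorphism over
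$\overline{\Q}$. This number is zero when $S$ is empty, by theorems of
Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin}. For other
sets $S$, most of the literature keeps the genus fixed. For instance,
the curves of genus $2$ with good reduction outside $2$ are listed in
\cite{Smart}, the Picard curves with good reduction outside $3$ in
\cite{MR}, and effective bounds for hyperelliptic curves are given in
\cite{vK}. Here we consider the opposite situation: {\em $S$ being
  fixed, how fast does $\Sh_S(g)$ grow with $g$?}

A companion question comes from Belyi maps, that is, covers of the line
branched at $0$, $1$ and $\infty$. There are about $n\cdot n!$ of them
in degree $n$, and all are defined over number fields. {\em How many
  are defined over $\Q$?} Remarkable families of such maps arise from
trees determined by their valencies \cite{PZ} and from Hurwitz spaces
\cite{Roberts}. We refer to \cite{SV} for a survey.

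For both questions, the best lower bounds we are aware of come from
two sources. The first one is elementary and consists of the curves
$y^2=\prod_{d\in A}\Phi_d(x)$, where $\Phi_d$ is a cyclotomic
polynomial. When $2\in S$, the logarithm of the number of those with
genus at most $g$ and with every $d$ a product of primes of $S$ has
order $(\log g)^{|S|}$. Letting $d$ run over the divisors of a highly
composite integer, one gets $\exp(n^{\kappa/\log\log n})$ Belyi maps
of degree at most $n$. The second source is recent. Keller and Pagano
\cite{KP} and Chenal \cite{Chenal} constructed infinite \'etale towers
over $\Q$ with a totally split rational point, and one may count the
intermediate covers. However, the general lower bound for the number
of subgroups of index $n$ in a Golod--Shafarevich group, due to
Jaikin-Zapirain \cite[Appendix]{Ershov}, has the shape
$\exp(\exp((\log n)^\beta))$ with $\beta<1$. Thus, in each case, the
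logarithm of the lower bound grows more slowly than any power of the
genus or of the degree.

\subsection*{Our contribution}
We obtain lower bounds whose logarithm is a power of the genus or of
the degree. We do not determine the true order of growth over $\Q$.

In \S~\ref{sec:kummer}, we show that a Belyi map with $s$ rational
cusps whose differences are torsion gives rise to exponentially many,
in $s$, Belyi maps of comparable degree over the same field. These are
Kummer covers attached to units. For modular curves such covers are
classical objects, see \cite{Rohrlich,KuLo}, and our point is to count
them.

In \S~\ref{sec:towers}, we apply this criterion along towers. Over a
finite field, a tower with a totally split point has a linear number
of rational cusps. This yields exponentially many Belyi maps over
$\F_q$ and over $\Q_p$ (Theorem~\ref{thm:finite} and
Corollary~\ref{cor:padic}). Over $\Q$, the tower of modular curves
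$X_1(\ell^k)$ yields $\exp(\kappa\sqrt n)$ Belyi maps of degree at
most $n$, and as many curves of genus at most $n$ with good reduction
outside $\ell$ (Theorem~\ref{thm:Q}).

The genera of the latter curves lie in a sparse set. In
\S~\ref{sec:genus}, we show that the ramification at the rational
cusps of $X_1(3^k)$ can be prescribed almost freely, and deduce that
\[
  \Sh_{\{2,3\}}(g)\geq\exp\big(g^{1/3-o(1)}\big)
\]
as $g$ goes to infinity through {\em all} integers
(Theorem~\ref{thm:every}). Some open problems are collected in
\S~\ref{sec:open}.

\section{Kummer covers from rational cusps}\label{sec:kummer}

\subsection{Context and notation}
In this section, $k$ is a perfect field with algebraic closure
$\kbar$. A {\em curve} is smooth, projective and geometrically
connected. A {\em Belyi map} over $k$ is a finite separable tamely
ramified $k$-morphism $\beta:X\to\P^1$ from a curve, unramified
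outside $\{0,1,\infty\}$. The points above $0$, $1$ and $\infty$ are
its {\em cusps}.

\begin{nota}
  We denote by $B_k(n)$ the number of Belyi maps over $k$ of degree at
  most $n$, counted up to isomorphism of covers of $\P^1_{\kbar}$.
\end{nota}

Let $m$ be invertible in $k$ and let $f\in k(X)^\times$ have order $m$
in $\kbar(X)^\times/\kbar(X)^{\times m}$. The equation $y^m=f$ defines
a curve $Y_f$ over $k$ and a tame cover $Y_f\to X$ of degree $m$. If
$\gamma$ is the genus of $X$, the genus $g$ of $Y_f$ is given by
\begin{equation}\label{eq:RH}
  2g-2=m(2\gamma-2)+\sum_{P\in X(\kbar)}\big(m-\gcd(m,\ord_P f)\big).
\end{equation}

\subsection{Counting isomorphism classes}

\begin{lem}\label{lem:distinct}
  Let $\mathcal F\subset k(X)^\times$ be a finite set whose elements
  are distinct and of order $m$ in $\kbar(X)^\times/\kbar(X)^{\times m}$.
  \begin{enumerate}[(i)]
  \item If $\beta:X\to\P^1$ has degree $D$, the covers
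    $Y_f\to X\to\P^1$, for $f\in\mathcal F$, fall into at least
    $|\mathcal F|/(mD)$ isomorphism classes over $\kbar$.
  \item Suppose that $k$ has characteristic $0$, that $\gamma\geq2$
    and that each $Y_f$ has genus at most $g$. Then the curves $Y_f$
    fall into at least $|\mathcal F|/(m(84g)^2)$ isomorphism classes
    over $\kbar$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $K=\kbar(X)$ and let $L_f=K(f^{1/m})$, inside a fixed algebraic
  closure of $K$. By Kummer theory, $L_f$ determines the subgroup
  generated by $f$ in $K^\times/K^{\times m}$. Hence there are at
  least $|\mathcal F|/m$ distinct fields $L_f$.

  Fix one of them, say $L$. An isomorphism $L_f\to L$ restricts to an
  embedding $K\to L$. If $L_f$ and $L_{f'}$ give the same embedding,
  they are isomorphic over $K$, hence equal since they are Galois over
  $K$. It remains to count the embeddings which can occur. In case
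  (i), they are the identity on $\kbar(\beta)$, so there are at most
  $D$ of them. In case (ii), the image is the fixed field of a cyclic
  subgroup of $\mathrm{Aut}(L/\kbar)$. By the Hurwitz bound, there are
  at most $84g$ possible images, and at most $84\gamma\leq84g$
  embeddings with a given image.
\end{proof}

\begin{lem}\label{lem:units}
  Let $T$ be a set of $s\geq1$ rational points of $X$ whose
  differences are torsion in the Jacobian, and let $\ell$ be a prime
  invertible in $k$. There are $\ell^{s-1}-1$ functions in
  $k(X)^\times$ with divisors supported on $T$ which are distinct and
  of order $\ell$ in $\kbar(X)^\times/\kbar(X)^{\times\ell}$.
\end{lem}

\begin{proof}
  By Hilbert's Theorem 90, a divisor supported on $T$ which is
  principal over $\kbar$ is principal over $k$. The group $U$ of such
  divisors is free of rank $s-1$. Choose a function over $k$ for each
  nonzero class of $U/\ell U$. If a function with divisor in $U$ is
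  the $\ell$-th power of some $v\in\kbar(X)$, the divisor of $v$ is
  supported on $T$, so the divisor of the function lies in $\ell U$.
  Therefore the chosen functions are nontrivial and distinct modulo
  $\kbar(X)^{\times\ell}$.
\end{proof}

When $T$ consists of cusps, the covers $Y_f\to\P^1$ are again Belyi
maps. The two lemmas then give our criterion.

\begin{prop}\label{prop:criterion}
  Suppose that a Belyi map of degree $D$ over $k$ has $s$ rational
  cusps whose differences are torsion. Then, for any prime $\ell$
  invertible in $k$,
  \[
    B_k(\ell D)\geq\frac{\ell^{s-1}-1}{\ell D}\cdot
  \]
\end{prop}

\subsection{Good reduction}
The next statement is a special case of Abhyankar's lemma. We include
the proof for convenience.

\begin{lem}\label{lem:good}
  Let $R$ be the ring of $S$-integers of $\Q$ and let $m$ be
  invertible in $R$. Let $\mathcal X$ be a smooth proper model of $X$
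  over $R$, and $\mathcal Z\subset\mathcal X$ a closed subscheme,
  finite \'etale over $R$. If the divisor of $f$ is supported on
  $\mathcal Z_\Q$, then there is $\xi\in\Q^\times$ such that
  $Y_{\xi f}$ has good reduction outside $S$.
\end{lem}

\begin{proof}
  The fibres of $\mathcal X$ are integral, so we can choose $\xi$ such
  that the divisor of $\xi f$ on $\mathcal X$ has no vertical
  component. Then $\xi f$ is a unit outside $\mathcal Z$. Let
  $\mathcal Y$ be the normalisation of $\mathcal X$ in the function
  field of $Y_{\xi f}$. It is finite over $\mathcal X$ and \'etale
  outside $\mathcal Z$.

  Let $A$ be the strict henselisation of $\mathcal X$ at a point of
  $\mathcal Z$. As $\mathcal Z$ is \'etale over $R$, it has a local
  equation $\pi$ which is an \'etale coordinate of $\mathcal X$ over
  $R$. We have $\xi f=\eta\pi^a$ for some unit $\eta$, and $\eta$ is
  an $m$-th power in $A$. Normalisation commutes with \'etale base
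  change. Hence, with $\delta=\gcd(m,a)$, the pullback of $\mathcal Y$
  to $A$ consists of $\delta$ copies of the spectrum of
  $A[w]/(w^{m/\delta}-\pi)$. On each copy, $w$ is an \'etale coordinate
  over $R$. Thus $\mathcal Y$ is smooth over $R$.
\end{proof}

Note that $Y_{\xi f}$ and $Y_f$ are isomorphic over $\overline\Q$, so
that the constant $\xi$ has no effect on our counts.

\section{Towers with many rational cusps}\label{sec:towers}

\subsection{Finite fields and $p$-adic fields}
We use the following two results, valid for any finite field $\F_q$.
\begin{itemize}
\item There is a curve $X_0$ over $\F_q$ with a rational point $P$
  which splits totally in an infinite unramified Galois pro-$2$
  extension of $\F_q(X_0)$. This is Serre's class field tower
  construction \cite{Serre83,SerreBook}.
\item Any curve over $\F_q$ has a finite separable tame morphism to
  $\P^1$ defined over $\F_q$. This is due to Kedlaya, Litt and
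  Witaszek \cite{KLW}.
\end{itemize}

\begin{thm}\label{thm:finite}
  For any $q$, there is $\kappa>0$ such that
  $B_{\F_q}(n)\geq\exp(\kappa n)$ for all large $n$.
\end{thm}

\begin{proof}
  Let $\psi:X_0\to\P^1$ be tame. Choose $e$ such that $\psi(P)$ and
  the branch points of $\psi$ lie in $\P^1(\F_{q^e})$. Then
  $\psi^{q^e-1}$ is a Belyi map, of degree $D_0$ say, having $P$ as a
  cusp.

  An infinite pro-$2$ group has an open subgroup of index $2^i$ for
  every $i$. This gives a connected \'etale cover $X_i\to X_0$ of
  degree $2^i$ in which $P$ splits totally. It is geometrically
  connected because it has a rational point. The map $X_i\to\P^1$ is a
  Belyi map of degree $2^iD_0$ with at least $2^i$ rational cusps, and
  their differences are torsion since the ground field is finite. Let
  $\ell\in\{2,3\}$ be prime to $q$. The result follows from
  Proposition~\ref{prop:criterion}, applied with the largest $i$ such
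  that $\ell2^iD_0\leq n$.
\end{proof}

\begin{cor}\label{cor:padic}
  For any prime $p$, there is $\kappa>0$ such that
  $B_{\Q_p}(n)\geq\exp(\kappa n)$ for all large $n$.
\end{cor}

\begin{proof}
  By Grothendieck's lifting theorem for tame covers \cite{GM}, a Belyi
  map over $\F_p$ is the special fibre of a finite cover of
  $\P^1_{\Z_p}$ which is smooth over $\Z_p$ and \'etale outside the
  sections $0$, $1$, $\infty$. The generic fibre is a Belyi map over
  $\Q_p$ of the same degree. After base change to the integers of a
  finite extension of $\Q_p$, the cover is still smooth, hence is the
  normalisation of $\P^1$ in its generic fibre. So a geometric
  isomorphism between two generic fibres induces one between the
  special fibres. Therefore $B_{\Q_p}(n)\geq B_{\F_p}(n)$.
\end{proof}

\subsection{Modular curves}\label{ss:modular}
Over $\Q$, the torsion condition is no longer automatic, and we turn
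to modular curves. Let $N=\ell^k\geq5$ be a prime power. Let
$X=X_1(N)$ be the compactified moduli curve over $\Q$ of elliptic
curves with a point of order $N$. Denote by $\gamma$ its genus, which
goes to infinity with $N$, and put $t=j/1728$.

\medskip
\noindent{\bf Caution.} From now on, the word {\em cusp} has its
modular meaning: it refers to a pole of $t$. We denote by $\nu$ the
number of geometric cusps.
\medskip

We use the following classical facts. See \cite{DR,KM,DI} for the
first three, and \cite{Manin,Drinfeld} for the last one, which is the
Manin--Drinfeld theorem.
\begin{enumerate}[(M1)]
\item The curve $X$ has a smooth proper model over $\Z[1/N]$, in which
  the cusps form a finite \'etale subscheme.
\item The function $t$ is a Belyi map of degree
  $D=\frac12N^2(1-\ell^{-2})$, and $2\gamma-2+\nu=D/6$. Over
  $\Z[1/6N]$, it is finite \'etale above the complement of the
  sections $0$, $1$, $\infty$.
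\item Write a cusp as $\sigma\infty$, where
  $\sigma\in\mathrm{SL}_2(\Z)$ has lower left entry $c$. The class
  $\pm c$ modulo $N$ depends only on the cusp, and we call it its {\em
    type}. Every type occurs, and $t$ has a pole of order
  $N/\gcd(c,N)$ at a cusp of type $\pm c$. If $c$ is prime to $N$,
  there is exactly one cusp of type $\pm c$, and it is rational. We
  denote these rational cusps by $P_1,\dots,P_s$, where
  $s=\varphi(N)/2$.
\item The difference of two cusps is torsion in the Jacobian.
\end{enumerate}

\begin{thm}\label{thm:Q}
  For any prime $\ell$, there is $\kappa>0$ such that, for all large
  $n$, there are at least $\exp(\kappa\sqrt n)$ curves over $\Q$,
  pairwise non-isomorphic over $\overline\Q$, each of which has genus
  between $2$ and $n$, good reduction outside $\ell$, and a Belyi map
  over $\Q$ of degree at most $n$. In particular,
  \[
    \sum_{g=2}^n\Sh_{\{\ell\}}(g)\geq\exp(\kappa\sqrt n)
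    \qquad\text{and}\qquad B_\Q(n)\geq\exp(\kappa\sqrt n).
  \]
\end{thm}

\begin{proof}
  Let $N$ be the largest power of $\ell$ with $\ell N^2/2\leq n$. Then
  $s\geq N/4>\frac14\sqrt{2n/\ell^3}$. By (M3), (M4) and
  Lemma~\ref{lem:units}, we have $\ell^{s-1}-1$ covers $Y_f\to X$ of
  degree $\ell$, unramified outside the cusps. Each of them carries a
  Belyi map of degree $\ell D\leq n$. By \eqref{eq:RH} and (M2), its
  genus $g$ satisfies $2g-2\leq\ell D/6$, so that
  $2\leq\gamma\leq g\leq n$. By (M1) and Lemma~\ref{lem:good}, we may
  scale $f$ so that $Y_f$ has good reduction outside $\ell$. Finally,
  Lemma~\ref{lem:distinct}(ii) gives at least
  $(\ell^{s-1}-1)/(\ell(84n)^2)$ isomorphism classes.
\end{proof}

\begin{rem}
  Together with \cite{Fontaine,Abrashkin}, this shows that
  $\sum_{g=2}^n\Sh_S(g)$ is zero if $S$ is empty and is at least
  $\exp(\kappa\sqrt n)$ for any other $S$ and large $n$. Note also
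  that our Belyi maps are imprimitive. Hence they have no bearing on
  the conjecture of Roberts \cite{Roberts} on maps with alternating or
  symmetric monodromy.
\end{rem}

\section{Prescribing the genus}\label{sec:genus}

This section is devoted to the following statement.

\begin{thm}\label{thm:every}
  There is a constant $C$ such that, for all large $g$,
  \[
    \log\Sh_{\{2,3\}}(g)\geq g^{1/3}\exp\big(-C\sqrt{\log g}\big).
  \]
\end{thm}

We keep the notation of \S~\ref{ss:modular}, with $N=3^k$ and
$k\geq2$. Thus $D=4N^2/9$ is even and $s=N/3$ is odd. Since $D$ is the
sum of the pole orders of $t$, which are odd, $\nu$ is even. Our
curves will be Kummer covers of $X$ whose degree is a power of $2$. To
control their genus, we need to know which ramification can occur at
the cusps, and (M4) is not precise enough for this purpose.

\subsection{The parity of cuspidal divisor classes}

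\begin{prop}\label{prop:odd}
  Any divisor of degree $0$ supported on $P_1,\dots,P_s$ has odd order
  in the Jacobian of $X_1(3^k)$.
\end{prop}

Orders of cuspidal class groups have been expressed in terms of
Bernoulli numbers in \cite{KL,Yang}, and the proposition is a
counterpart of Washington's results \cite{Washington} on the $2$-part
of class numbers in $\Z_3$-extensions. We give a direct proof, which
rests on two lemmas. As in Washington's work, we use that $2$ is a
primitive root modulo every power of $3$.

\begin{lem}\label{lem:normal}
  Let $k\geq1$ and let $\zeta\in\overline{\F}_2$ have order $3^k$. The
  elements $1/(\zeta^a+\zeta^{-a})$, for
  $a\in(\Z/3^k\Z)^\times/\{\pm1\}$, are linearly independent over
  $\F_2$.
\end{lem}

\begin{proof}
  For $1\leq i\leq k$, put $\zeta_i=\zeta^{3^{k-i}}$,
  $\alpha_i=1/(\zeta_i+\zeta_i^{-1})$ and $K_i=\F_2(\alpha_i)$. The
  field $K_i$ has degree $3^{i-1}$. The Galois group of $K_k$ is
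  $G=(\Z/3^k\Z)^\times/\{\pm1\}$, and the elements in the statement
  are the conjugates of $\alpha_k$. So we have to show that $\alpha_k$
  generates $K_k$ as an $\F_2[G]$-module.

  This module is isomorphic to $\F_2[G]$, and the polynomials
  $\Phi_{3^i}$ are irreducible modulo $2$. Hence
  $K_k=V_1\oplus\dots\oplus V_k$, where the $V_i$ are simple and
  pairwise non-isomorphic, and $K_i=V_1\oplus\dots\oplus V_i$. As
  $|G|$ is odd, the projection onto $K_i$ is the trace. It is enough
  to show that no component of $\alpha_k$ vanishes.

  In characteristic $2$, the expansion
  $1/(x+x^{-1})=x+x^3+x^5+\cdots$ gives the identity
  \[
    \sum_{\omega^3=1}\frac1{\omega x+(\omega x)^{-1}}=\frac1{x^3+x^{-3}}\cdot
  \]
  Thus the trace of $\alpha_i$ to $K_{i-1}$ is $\alpha_{i-1}$. The
  components of $\alpha_k$ are therefore $\alpha_1=1$ and the
  $\alpha_i-\alpha_{i-1}$ for $i\geq2$. The latter are nonzero because
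  $\alpha_i\notin K_{i-1}$.
\end{proof}

For an integer $x$ with remainder $\rho$ modulo $N$, where
$0\leq\rho<N$, put
\[
  T_N(x)=\tfrac12\rho(\rho-N)\in\Z.
\]
This is an even function on $\Z/N\Z$ which vanishes at $0$.

\begin{lem}\label{lem:indep}
  Let $N\geq3$ be a power of $3$. The functions
  $\varepsilon_a:\Z/N\Z\to\F_2$ given by
  $\varepsilon_a(c)=T_N(ac)\bmod2$, for $1\leq a\leq(N-1)/2$, are
  linearly independent.
\end{lem}

\begin{proof}
  Suppose that $\sum_{a\in A}\varepsilon_a=0$ with $A$ nonempty. Since
  $T_N(3x)=9T_{N/3}(x)$, we may divide $N$ and the elements of $A$ by
  a common power of $3$, and assume that some $a\in A$ is prime to $3$.
  For $\zeta\in\overline\F_2$ of order $N$, write
  $\widehat\varepsilon_a(\zeta)=\sum_c\varepsilon_a(c)\zeta^c$.

  For $0\leq x\leq(N-1)/2$, we have $T_N(2x)\equiv x\bmod2$. Hence
  $\widehat\varepsilon_1(\zeta)$ is the sum of the $\zeta^{2x}$ over
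  the odd integers $x$ with $|x|\leq(N-1)/2$. Multiplied by
  $\zeta^2+\zeta^{-2}$, this sum telescopes to
  $\zeta^{N\pm1}+\zeta^{-(N\pm1)}=\zeta+\zeta^{-1}$. Therefore
  \[
    \widehat\varepsilon_1(\zeta)=\frac1{\zeta+\zeta^{-1}}\cdot
  \]
  If $3$ divides $a$, then $\varepsilon_a$ has period $N/3$ and
  $\widehat\varepsilon_a(\zeta)=0$. Otherwise
  $\widehat\varepsilon_a(\zeta)=\widehat\varepsilon_1(\zeta^{a'})$,
  where $aa'\equiv1\bmod N$. So the relation
  $\sum_{a\in A}\widehat\varepsilon_a(\zeta)=0$ contradicts
  Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
  We work over the complex numbers, with the Klein forms
  $\mathfrak k_a$ and the Siegel functions $g_a=\mathfrak k_a\eta^2$
  of index $(0,a/N)$, see \cite[Chapter 2, \S 1]{KL}. They have no
  zero or pole on the upper half plane. If $\sigma$ has lower left
  entry $c$, the expansion of $g_a\circ\sigma$ in
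  $q=e^{2\pi i\tau}$ has order
  \[
    \frac12\mathbf B_2\Big(\Big\{\frac{ac}N\Big\}\Big)
    =\frac{T_N(ac)}{N^2}+\frac1{12},
  \]
  where $\mathbf B_2(x)=x^2-x+\frac16$. By the transformation formulas
  for Klein forms, a matrix of $\Gamma_1(N)$ with bottom row
  $(Nu,1+Nv)$ acts on $\mathfrak k_a^N$, in weight $-N$, by the sign
  $(-1)^{av(u+1)}$. This sign is $+1$, since $Nu$ and $1+Nv$ are not
  both even. Consequently,
  \[
    h_1=g_1^{12N}\qquad\text{and}\qquad
    h_a=(g_a/g_1)^N\quad\text{for }2\leq a\leq(N-1)/2
  \]
  are functions on $X$ with divisors supported on the cusps. At a cusp
  of type $\pm c$, with $w=N/\gcd(c,N)$, their orders are
  \[
    \frac wN\big(12T_N(c)+N^2\big)\qquad\text{and}\qquad
    \frac wN\big(T_N(ac)-T_N(c)\big).
  \]
  Modulo $2$, these are $1$ and $\varepsilon_a(c)-\varepsilon_1(c)$.
  The $\varepsilon_a$ vanish at $0$, so Lemma~\ref{lem:indep} shows
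  that the $(N-1)/2$ divisors of the $h_a$ are linearly independent
  modulo $2$.

  These divisors lie in the group $\Lambda$ of cuspidal divisors of
  degree $0$ whose coefficient at a cusp depends only on its type.
  There are $(N+1)/2$ types, so $\Lambda$ is free of rank $(N-1)/2$.
  Thus the divisors of the $h_a$ form a basis of $\Lambda/2\Lambda$,
  and generate a subgroup of finite odd index in $\Lambda$. By (M3),
  $\Lambda$ contains every divisor in the statement.
\end{proof}

\begin{cor}\label{cor:prescribe}
  Let $m$ be a power of $2$ and let $b_1,\dots,b_s$ be integers with
  sum $0$. There is $u\in\Q(X)^\times$ with divisor supported on
  $P_1,\dots,P_s$ such that $\ord_{P_i}u\equiv b_i\bmod m$ for all $i$.
\end{cor}

\begin{proof}
  The order of $\sum b_iP_i$ is odd, so it has a multiple $e$
  congruent to $1$ modulo $m$. The divisor $e\sum b_iP_i$ is principal
  and defined over $\Q$.
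\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}
For $N=3^k$, put
\[
  \lambda=\lceil\log_2(6N)\rceil,\qquad r=\lceil\sqrt\lambda\,\rceil,
  \qquad m=2^{r+\lambda},
\]
so that $6\cdot2^rN\leq m<12\cdot2^rN$. Given a large integer $g$,
take the largest $k$ such that $12^{r+1}N^3\leq g$. Since
$r=O(\sqrt{\log N})$, we have
\begin{equation}\label{eq:N}
  N\geq g^{1/3}\exp\big(-O(\sqrt{\log g})\big).
\end{equation}
Our curves have equations $y^m=u\,F(t)$, where $u$ is given by
Corollary~\ref{cor:prescribe} and $F$ is a product of cyclotomic
polynomials. The polynomial $F$ brings the genus close to $g$. At most
a third of the rational cusps are used to reach $g$ exactly, and the
remaining ones provide the many choices.

\medskip
\noindent{\bf Step 1.} We write $2g-2$ in a suitable form. The integer
\[
  M=m(2\gamma-2)+(\nu+D)(m-1)
\]
is even, and $M\leq7mD/6$ by (M2). Hence
$M+6^rmD\leq2\cdot6^rmD\leq12^{r+1}N^3\leq2g-2$. Let $\rho$ be the
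integer such that $0\leq\rho<2^rD$ and $2^rD$ divides $2g-2-M+\rho$.
Then $\rho$ is even and
\begin{equation}\label{eq:target}
  2g-2=M+DW-\rho,
\end{equation}
where $W$ is a multiple of $2^r$ and $W\geq6^rm$.

\medskip
\noindent{\bf Step 2.} We construct $F$. As $\lambda\leq r^2$, we can
choose distinct integers $d_v=2^{x_v}3^{y_v}$ with $1\leq x_v,y_v\leq r$,
indexed by $v=r,\dots,r+\lambda-1$. Put $e_v=2^{v-x_v}$. This is a
divisor of $m$, and $\varphi(d_v)e_v=2^v3^{y_v-1}$ has $2$-adic
valuation $v$. So the subset sums of the numbers
$\varphi(d_v)(m-e_v)$ represent every multiple of $2^r$ modulo $m$.
These sums are at most $m\sum_{d\mid6^r}\varphi(d)=6^rm\leq W$.
Therefore, for some set $V$ of indices and some integer $b\geq0$,
\[
  W=\sum_{v\in V}\varphi(d_v)(m-e_v)+bm.
\]
Write $2b=\sum_{i\in I}2^i$, where $I$ is a finite set of positive
integers, and put
\[
  F(t)=(t+1)\prod_{v\in V}\Phi_{d_v}(t)^{e_v}
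  \prod_{i\in I}\Phi_{2^{i+1}}(t)^{m/2}.
\]
The degree $E$ of $F$ is odd, since every factor but the first one has
even degree. The roots of $F$ differ from $0$ and $1$, so each has $D$
distinct preimages in $X$. Hence the zeros of $F(t)$ contribute
\begin{equation}\label{eq:zeros}
  D\Big(m-1+\sum_{v\in V}\varphi(d_v)(m-e_v)+2b\cdot\frac m2\Big)
  =D(m-1)+DW
\end{equation}
to the sum in \eqref{eq:RH}. Moreover, $F(t)$ has odd order at every
cusp, and this order is $-EN$ at each $P_i$.

\medskip
\noindent{\bf Step 3.} We construct $u$. We claim that
\[
  \rho=\sum_{i=1}^h(2^{z_i}-1),\qquad\text{with }
  1\leq z_i\leq r+\lambda\text{ and }h\leq s/3.
\]
Indeed, first use the term $m-1$ as many times as possible. This takes
at most $2^rD/(m-1)\leq N/12=s/4$ terms and leaves a remainder smaller
than $m$. Next, subtracting from a positive integer the largest number
$2^z-1$ not exceeding it leaves at most half of it. So $r+\lambda$
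more terms suffice, and $r+\lambda\leq s/12$ for large $g$. Note that
$h$ is even, because $\rho$ is even and every term is odd.

Put $a_i=2^{z_i}$ for $i\leq h$. For $h<i<s$, choose {\em any} odd
integer $a_i$ with $0<a_i<m$. Finally, put
$a_s=-ENs-\sum_{i<s}a_i$. As $ENs$ is odd and $s-1-h$ is even, $a_s$
is odd. The integers $a_i+EN$ have sum $0$, and
Corollary~\ref{cor:prescribe} provides a function $u$ such that
$f=uF(t)$ satisfies
\[
  \ord_{P_i}f\equiv a_i\bmod m\qquad\text{for }1\leq i\leq s.
\]

\medskip
\noindent{\bf Step 4.} We check that $Y_f$ is as required. The
function $f$ has a simple zero above $t=-1$, so it has order $m$
modulo $m$-th powers in $\overline\Q(X)$. It has odd order at every
cusp other than $P_1,\dots,P_h$. Hence the cusps contribute
$\nu(m-1)-\rho$ to the sum in \eqref{eq:RH}. With \eqref{eq:zeros},
the right-hand side of \eqref{eq:RH} is $M+DW-\rho$. By
\eqref{eq:target}, the curve $Y_f$ has genus $g$.

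The roots of $F$ are roots of $(t^L-1)/(t-1)$ for some product $L$ of
powers of $2$ and $3$. Over $\Z[1/6]$, this polynomial defines a
finite \'etale subscheme of $\P^1$ which is disjoint from $0$, $1$ and
$\infty$. By (M1) and (M2), the union of its preimage with the cusps
is finite \'etale over $\Z[1/6]$. By Lemma~\ref{lem:good}, we may
scale $f$ so that $Y_f$ has good reduction outside $\{2,3\}$.

\medskip
\noindent{\bf Step 5.} We count. There are
$(m/2)^{s-1-h}\geq N^{N/6}$ choices in Step 3. They give functions
which are distinct modulo $m$-th powers, since their orders at the
$P_i$ differ modulo $m$. By Lemma~\ref{lem:distinct}(ii),
\[
  \Sh_{\{2,3\}}(g)\geq\frac{N^{N/6}}{m(84g)^2}\cdot
\]
Both $m$ and $g$ are bounded by a fixed power of $N$, so the
right-hand side exceeds $e^N$ for large $g$. In view of \eqref{eq:N},
this proves the theorem. \qed

\section{Open problems}\label{sec:open}

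\subsection{The order of growth over $\Q$}
Theorem~\ref{thm:Q} and the count of all Belyi maps give
\[
  \frac12\leq\liminf_{n\to\infty}\frac{\log\log B_\Q(n)}{\log n}
  \leq\limsup_{n\to\infty}\frac{\log\log B_\Q(n)}{\log n}\leq1.
\]
Over $\F_q$ and over $\Q_p$ the corresponding limit is $1$, by
Theorem~\ref{thm:finite} and Corollary~\ref{cor:padic}. {\em What is
  its value over $\Q$?}

By Proposition~\ref{prop:criterion}, one would raise the lower bound
for the upper limit by finding Belyi maps over $\Q$ of unbounded
degree $D$ with $D^\theta$ rational cusps whose differences are
torsion, for some $\theta>1/2$. The towers of \cite{KP,Chenal} have a
linear number of rational points, but we see no reason for these
points to satisfy the torsion condition.

\subsection{Individual genera}
The exponent $1/3$ in Theorem~\ref{thm:every} has a simple origin. A
root of $F$ moves the genus by steps of size about $N^2$, while we use
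only about $N$ cusps to fill the gaps. This forces $m$ to have size at
least $N$, and $g$ to have size at least $N^3$. {\em Is
  $\log\Sh_S(g)\geq g^{1/2-o(1)}$ for some fixed $S$? Does the bound
  of Theorem~\ref{thm:every} hold with $S=\{2\}$?}

\end{document}
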